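\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remark-definition}[lemma]{Remark-Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\diag}{diag}

\title{Dented pentagram maps and projective dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short geometric proof of the theorem of Khesin and Soloviev that the dented
pentagram maps, on twisted and closed polygons in any dimension, have a Lax representation
with a spectral parameter. Their Lax matrix turns out to represent a projective dilation,
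whose axis is the dented hyperplane and whose center is the skipped vertex.
The Lax equation follows by writing a diagonal matrix as a product of two diagonal ones,
in two different bases. The proof uses no scaling symmetry, duality, or difference operators,
and it gives both matrices of the Lax pair explicitly. The scaling invariance and
an analog of Glick's conserved operator are obtained as corollaries.
\end{abstract}

\tableofcontents

\section*{Introduction}

Schwartz's pentagram map \cite{Schwartz} replaces a plane polygon by the one cut out by its
shortest diagonals. Its integrability was established in \cite{OST,Sol}, and integrable analogs
in higher dimensions were found in \cite{KS13,Beffa,GSTV}.
In \cite{KS} Khesin and Soloviev introduced the {\it dented pentagram maps} $T_1,\dots,T_{d-1}$
on polygons in a $d$-dimensional projective space. Here the role of a diagonal is played by the
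hyperplane $P_k$ through the vertices $v_k,\dots,v_{k+d}$ other than $v_{k+m}$, and the map $T_m$
intersects $d$ such hyperplanes in a row. The main theorem of \cite{KS} states that these maps are
integrable, in the sense of having a Lax representation with a spectral parameter.

The original proof derives the spectral parameter from a scaling symmetry. To establish that
symmetry one passes to the inverse map by projective duality, expresses it by Cramer's rule in
a special basis, and finds the degrees of homogeneity of the resulting determinants,
following an idea of \cite{Beffa}. The second matrix of the Lax pair remains implicit.

The simplest proof known to us is due to Izosimov \cite{Izo}; see \cite{IK,Wang} for further
developments. It identifies polygons with gauge classes of difference operators
$\mathcal D_++\mathcal D_-$ and shows that the inverse of $T_m$ is described by the relation
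$\tilde{\mathcal D}_+\mathcal D_-=\tilde{\mathcal D}_-\mathcal D_+$.
This relation is then read as a refactorization of the pseudo-difference operator
$\mathcal D_-^{-1}\mathcal D_+$, and the spectral parameter appears once periodic operators are
represented by matrix loops. The resulting Lax form is different from (in a sense, dual to) that of \cite{KS}.
This method covers many other maps and provides invariant Poisson structures, which we do not discuss.

In this paper we show that the Lax equation of \cite{KS} can be read off directly from
the polygon and its image. Our results are as follows.

\smallskip

$\bullet$ Let $H_k$ be the linear operator that multiplies the skipped vertex $v_{k+m}$
by $\lambda$ and is the identity on the hyperplane $P_k$. Let $H'_k$ be the same operator for the image
polygon, suitably labeled. In Section \ref{sect:dil} we prove the {\it exchange relation}
$$
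G_{k-1}H'_k=H_kG_k\,,
$$
where $G_k$ is one more operator with eigenvalues $\lambda$ and $1$, whose eigenspaces are spanned
by consecutive vertices of the image.

\smallskip

$\bullet$ Written in the bases formed by consecutive vertices, this relation is the Lax equation.
This proves the main theorem of \cite{KS}, see Theorems \ref{thm:lax} and \ref{thm:general}:

\begin{theorem}\label{thm:main}
For all $d\ge2$, $1\le m\le d-1$, and $n$, the map $T_m$ on twisted $n$-gons in $\CP^d$, closed ones
included, has a Lax representation with a spectral parameter. Its Lax matrices are those of
\cite[Theorems 2.6 and 2.14]{KS}, and the second matrix of the pair is given by formula \eqref{eq:U}.
\end{theorem}

$\bullet$ In Section \ref{sect:appl}, which is not needed for Theorem \ref{thm:main}, we deduce the
scaling invariance and find a linear operator conserved by $T_m$ on closed polygons.

\medskip

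Several ingredients have appeared before. Lemma \ref{lem:inc} is a form of the description of the
inverse map in \cite[Proposition 3.1]{KS}, and the view of pentagram maps as refactorizations is
that of \cite{Izo}. Lax matrices of the form ``identity plus a multiple of a projector'' are
familiar from Yang--Baxter maps \cite{SV} and cross-ratio dynamics \cite{AFIT}.
For closed plane polygons, Glick \cite{Glick} showed that the sum of the projections to the vertices
along the shortest diagonals is conserved, while Aboud and Izosimov \cite{AI} related this sum to
the derivative of the monodromy along the scaling. Our exchange relation is a non-infinitesimal
version of Glick's conservation law, valid in any dimension. To our knowledge, this relation and its use
for the Lax form are new. No result of the cited papers is used in the proofs.


\section{Dilations associated with a polygon}\label{sect:dil}

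\subsection{Dented pentagram maps}

Fix $d\ge 2$ and $m\in\{1,\dots,d-1\}$. We regard points and subspaces of $\CP^d$ as linear subspaces
of $\C^{d+1}$, and all dimensions below are linear ones.

\begin{definition}
A {\it polygon} is a sequence $v=(v_k)_{k\in\Z}$ of points in $\CP^d$, any $d+1$ consecutive
members of which span $\C^{d+1}$. It is a {\it twisted $n$-gon} with monodromy $M\in SL_{d+1}(\C)$
if $v_{k+n}=Mv_k$ for all $k$, and it is {\it closed} if $v_{k+n}=v_k$.
The {\it dented hyperplanes} and the {\it dented pentagram map} are
$$
P_k:=v_k+\dots+v_{k+m-1}+v_{k+m+1}+\dots+v_{k+d}\,,\qquad
T_mv_k:=P_k\cap\dots\cap P_{k+d-1}\,.
$$
\end{definition}

As in \cite{KS}, the map is considered where it is defined: each of these intersections must be a point,
and these points must form a polygon. We make no other genericity assumption in this section.
Since $T_m$ commutes with projective transformations, it preserves $M$ and acts on equivalence classes of
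twisted and of closed $n$-gons.

It is convenient to relabel the image polygon and to have a notation for its spans:
$$
w_k:=T_mv_{k-d+1}=P_{k-d+1}\cap\dots\cap P_k\,,\qquad [i,j]:=w_i+\dots+w_j\,.
$$

\begin{lemma}\label{lem:inc}
One has $P_k=[k,k+d-1]$, and the skipped vertex $v_{k+m}$ lies in both
$[k-1,k+m-1]$ and $[k+m,k+d]$.
\end{lemma}

\begin{proof}
For $0\le j-i\le d-1$ we have
$$
P_i\cap\dots\cap P_j=[j,i+d-1]\,.
$$
Indeed, the left-hand side contains the right-hand side by the definition of $w$, and both have dimension
$d-(j-i)$. The case $i=j=k$ is the first claim. The vertex $v_{k+m}$ lies in
$P_{k+m-d},\dots,P_{k-1}$ and in $P_{k+1},\dots,P_{k+m}$, which gives the second.
\end{proof}

\subsection{The exchange relation}

\begin{definition}
Let $\lambda\in\C^*$. For a decomposition $\C^{d+1}=X\oplus Y$, the {\it dilation} $h(X,Y)$ is the linear
operator equal to $\lambda$ on $X$ and to $1$ on $Y$. Denoting by $P'_k$ the dented hyperplanes of $w$, we set
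$$
H_k:=h(v_{k+m},P_k),\qquad H'_k:=h(w_{k+m},P'_k),
$$
$$
G_k:=h\big([k,k+m],\,[k+m+1,k+d]\big).
$$
\end{definition}

\begin{theorem}[\bf Exchange relation]\label{thm:exchange}
For all $k$ and $\lambda$ one has $G_{k-1}H'_k=H_kG_k$.
\end{theorem}

\begin{proof}
Any decomposition $\C^{d+1}=X\oplus Z\oplus Y$ gives a factorization
\begin{equation}\label{eq:split}
h(X+Z,Y)=h(X,Z+Y)\,h(Z,X+Y)
\end{equation}
with commuting factors, since it is the identity
$\diag(\lambda,\lambda,1)=\diag(\lambda,1,1)\diag(1,\lambda,1)$.
We use it twice, both times with $X=[k,k+m-1]$. Let $E_k:=h(X,[k+m,k+d])$.

First take $Z=w_{k+m}$ and $Y=[k+m+1,k+d]$. Then \eqref{eq:split} reads $G_k=E_kH'_k$.

Next take $Z=v_{k+m}$ and $Y=[k+m,k+d-1]$. By Lemma \ref{lem:inc}, $X\oplus Y$ is the hyperplane $P_k$,
which does not contain $Z$. The same lemma gives the inclusions
$$
X+Z\subset[k-1,k+m-1],\qquad Z+Y\subset[k+m,k+d],
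$$
and they are equalities for dimension reasons. Now \eqref{eq:split} reads $G_{k-1}=H_kE_k$.

Hence $G_{k-1}H'_k=H_kE_kH'_k=H_kG_k$.
\end{proof}

\begin{example}
For the classical pentagram map ($d=2$, $m=1$) choose basis vectors on
$w_k$, $w_{k+1}$, $v_{k+1}$. Then $w_{k+2}$ is spanned by a vector $(0,c,1)$, and with $b=c(1-\lambda)$
the exchange relation becomes
$$
\begin{pmatrix}\lambda&0&0\\0&1&0\\0&0&\lambda\end{pmatrix}
\begin{pmatrix}1&0&0\\0&\lambda&b\\0&0&1\end{pmatrix}=
\begin{pmatrix}1&0&0\\0&1&0\\0&0&\lambda\end{pmatrix}
\begin{pmatrix}\lambda&0&0\\0&\lambda&b\\0&0&1\end{pmatrix}.
$$
\end{example}


\section{Integrability of dented pentagram maps}

\subsection{The Lax form}

A {\it Lax representation with a spectral parameter} $\lambda$ is a description of the dynamics by an equation
\begin{equation}\label{eq:lax}
L_{j,t+1}(\lambda)=U_{j+1,t}(\lambda)\,L_{j,t}(\lambda)\,U_{j,t}^{-1}(\lambda),
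\end{equation}
where $j$ labels the vertices and $t$ counts the iterations.
(The matrix $U_{j,t}$ is called $P_{j,t}$ in \cite{KS}.) To state the theorem we recall the
coordinates used in \cite{OST,KS}.

\begin{remark-definition}\label{def:coord}
A {\it frame} $F_j$ of a polygon is any matrix whose columns span $v_j,\dots,v_{j+d}$, in this order.
In particular, one can lift the vertices, one after another, to vectors $V_j$ so that all the frames
$F_j=(V_j,\dots,V_{j+d})$ have determinant $1$. Such a {\it normalized lift} satisfies
$$
V_{j+d+1}=(-1)^dV_j+a_{j,1}V_{j+1}+\dots+a_{j,d}V_{j+d}\,,
$$
or, in block form,
\begin{equation}\label{eq:N}
F_j^{-1}F_{j+1}=N_j:=\begin{pmatrix}0&(-1)^d\\ \Id_d&a_j\end{pmatrix},
\qquad a_j:=(a_{j,1},\dots,a_{j,d})^\top.
\end{equation}
Two normalized lifts differ by a $(d+1)$-periodic sequence of factors.

If $\gcd(n,d+1)=1$, a twisted $n$-gon has a normalized lift with $V_{j+n}=MV_j$.
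Indeed, take any lift with $V_{j+n}=MV_j$ and rescale it by $e^{x_j}$, $j\in\Z/n\Z$.
We need to prescribe the sums $x_j+\dots+x_{j+d}$, and this circulant system has nonzero
eigenvalues $1+\zeta+\dots+\zeta^d$, where $\zeta^n=1$. The lift is unique up to a constant factor,
so the $a_{j,k}$ are well-defined $n$-periodic {\it coordinates}.
\end{remark-definition}

Introduce two diagonal matrices of size $d+1$:
$$
\Lambda:=\diag(\underbrace{1,\dots,1}_{m},\lambda,1,\dots,1),\qquad
\Delta:=\diag(\underbrace{\lambda,\dots,\lambda}_{m+1},1,\dots,1).
$$

\begin{theorem}[\bf Lax form]\label{thm:lax}
Let $F_{j,t}$ be arbitrary frames of the polygons $T_m^tv$. Then equation \eqref{eq:lax} holds for
\begin{equation}\label{eq:U}
\begin{aligned}
L_{j,t}&=\big(F_{j,t}^{-1}F_{j+1,t}\,\Lambda\big)^{-1},\\
U_{j,t}&=\Delta^{-1}F_{j,t+1}^{-1}F_{j+d-1,t}\;L_{j+d-2,t}\cdots L_{j,t}\,.
\end{aligned}
\end{equation}
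For a twisted or closed $n$-gon one can take $F_{j+n,t}=MF_{j,t}$, and then both matrices are
$n$-periodic in $j$. If $\gcd(n,d+1)=1$, then in the coordinates $a_{j,k}$
$$
L_{j,t}(\lambda)=\begin{pmatrix}0&(-1)^d\\ D(\lambda)&a_j\end{pmatrix}^{-1},
$$
where $D(\lambda)$ is obtained from $\Id_d$ by replacing its $(m+1)$th diagonal entry with $\lambda$.
\end{theorem}

\begin{proof}
Let $F_k:=F_{k,t}$ and $F'_k:=F_{k-d+1,t+1}$. Call the polygon at time $t$ again $v$, so that these are frames
of $v$ and $w$, and let $L_k$ and $L'_k$ be the corresponding Lax matrices. By the definition of the dilations,
$$
H_kF_k=F_k\Lambda,\qquad H'_kF'_k=F'_k\Lambda,\qquad G_kF'_k=F'_k\Delta\,.
$$
Thus $L_k^{-1}=F_k^{-1}H_{k+1}F_{k+1}$, and the exchange relation gives
$$
(L'_k)^{-1}=(F'_k)^{-1}H'_{k+1}F'_{k+1}=(G_kF'_k)^{-1}H_{k+1}\,G_{k+1}F'_{k+1}=Q_kL_k^{-1}Q_{k+1}^{-1},
$$
where $Q_k:=\Delta^{-1}(F'_k)^{-1}F_k$. This is the Lax equation $L'_kQ_k=Q_{k+1}L_k$.
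To return to the original labeling, put $k=j+d-1$ and multiply on the right by $L_{j+d-2}\cdots L_j$.
The result is $L_{j,t+1}U_{j,t}=U_{j+1,t}L_{j,t}$.

Both matrices \eqref{eq:U} are unchanged when all frames are multiplied on the left by the same matrix,
which gives the periodicity. Finally, in the frames \eqref{eq:N} we have $L_j^{-1}=N_j\Lambda$,
and this is the matrix in the statement.
\end{proof}

Note that the matrices $L_{j,t}(1)$ recover the polygon up to a projective transformation, and that
$U_{j,t}$ is determined by the polygon at time $t$ once a rule for choosing frames is fixed.
So \eqref{eq:lax} does determine the dynamics.

\subsection{Coordinates in the general case}

Theorem \ref{thm:lax} holds for all $n$. It remains to write it in coordinates when $n$ and $d+1$ need not be
coprime. Take any normalized lift and, following \cite{KS}, set
$$
\tilde a_{j,k}:=\frac{a_{j+1,k-1}}{a_{j,k}\,a_{j+1,d}}\,,\qquad 1\le k\le d,\qquad a_{j,0}:=1.
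$$
These functions are defined on polygons with all $a_{j,k}\ne0$.

\begin{theorem}\label{thm:general}
For any $n$, the $\tilde a_{j,k}$ are $n$-periodic projective invariants of a twisted $n$-gon.
In these coordinates $T_m$ has the Lax representation \eqref{eq:lax} with
$$
\widetilde L_{j,t}(\lambda)=\begin{pmatrix}0&(-1)^d\\ A_jD(\lambda)&{\bf 1}\end{pmatrix}^{-1},
\qquad A_j:=\diag(\tilde a_{j,1},\dots,\tilde a_{j,d}),
$$
where ${\bf 1}$ is a column of ones. The matrices $U_{j,t}$ are $n$-periodic up to a scalar factor
independent of $j$ and $\lambda$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:lax} to the frames
$$
\widetilde F_j:=c_j\,(V_j,\,a_{j,1}V_{j+1},\dots,a_{j,d}V_{j+d}),\qquad c_{j+1}=c_j/a_{j+1,d}\,,\quad c_0\neq0.
$$
By \eqref{eq:N}, the matrix $\widetilde F_j^{-1}\widetilde F_{j+1}$ has the subdiagonal
$\tilde a_{j,1},\dots,\tilde a_{j,d}$, the last column $((-1)^d,1,\dots,1)^\top$, and zeros elsewhere.
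This gives $\widetilde L_{j,t}$.

Another normalized lift $\tau_jV_j$, where $\tau_{j+d+1}=\tau_j$, replaces $a_{j,k}$ by
$a_{j,k}\tau_j/\tau_{j+k}$ and $c_j$ by ${\rm const}\cdot c_j/\tau_j$. So the polygon determines the
frames $\widetilde F_j$ up to a common scalar, and the $\tilde a_{j,k}$ are projective invariants.
For the lift $M^{-1}V_{j+n}$ this says that $\widetilde F_{j+n}=\mu M\widetilde F_j$ with a constant $\mu$,
which implies both periodicity statements.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.


\section{Applications: conserved quantities and scaling}\label{sect:appl}

\subsection{The monodromy and Glick's operator}

For a twisted $n$-gon set $M(\lambda):=H_1H_2\cdots H_nM$. If $F_{j+n}=MF_j$, then
$L_0^{-1}\cdots L_{n-1}^{-1}=F_0^{-1}M(\lambda)F_0$, so $M(\lambda)$ is a coordinate-free form of the (inverse)
monodromy of the Lax matrices. Let $\pi_k$ be the projection to $v_{k+m}$ along $P_k$, so that
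$H_k=\Id+(\lambda-1)\pi_k$.

\begin{corollary}
The map $T_m$ preserves the conjugacy class of $M(\lambda)$, and hence the spectral curve
$\det(M(\lambda)-z\,\Id)=0$. On closed $n$-gons it preserves the operator $\pi_1+\dots+\pi_n$ itself.
\end{corollary}

\begin{proof}
By the exchange relation and the equality $G_nM=MG_0$,
$$
H'_1\cdots H'_nM=G_0^{-1}H_1\cdots H_nG_nM=G_0^{-1}M(\lambda)\,G_0\,.
$$
A shift of indices also conjugates $M(\lambda)$, since $H_{n+1}M=MH_1$. For a closed polygon take $M=\Id$
and differentiate the displayed identity at $\lambda=1$, where all its factors equal $\Id$.
\end{proof}

For $d=2$ the operator $n\,\Id-\sum\pi_k$ is that of Glick, and the last statement is
\cite[Theorem 3.1]{Glick}.

\subsection{Scaling invariance}

The symmetry from which the proof in \cite{KS} starts is now a consequence of the exchange relation.

\begin{corollary}[{\cite[Theorem 2.4]{KS}}]
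Let $\gcd(n,d+1)=1$ and $s\in\C^*$. The map $T_m$ commutes with the scaling
$a_{j,k}\mapsto s^{-k}a_{j,k}$ for $k\le m$ and $a_{j,k}\mapsto s^{d+1-k}a_{j,k}$ for $k>m$,
wherever both compositions are defined.
\end{corollary}

\begin{proof}
Put $\lambda=s^{-d-1}$ and define $\Phi_j$, $j\in\Z$, by $\Phi_0=\Id$ and $\Phi_j=\Phi_{j-1}H_j$.
Let $g=\diag(s^{-1},\dots,s^{-m-1},s^{d-m-1},\dots,s,1)$ and $\hat F_j:=s^j\Phi_jF_jg^{-1}$,
where $F_j$ are the frames \eqref{eq:N}. Then $\hat F_j^{-1}\hat F_{j+1}=s\,gN_j\Lambda g^{-1}$,
which is the matrix $N_j$ with scaled coordinates. So the $\hat F_j$ are frames of the scaled polygon $\hat v$.
Its vertices are $\hat v_i=\Phi_jv_i$ for $j\le i\le j+d$, and its dented hyperplanes are $\Phi_jP_j$.

By the exchange relation, the operators $\Phi'_j:=\Phi_jG_j$ satisfy $\Phi'_j=\Phi'_{j-1}H'_j$.
Hence they produce the scaled polygon $\hat w$ in the same way, and both $\hat v$ and $\hat w$ have the monodromy
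$s^nM(\lambda)$. Since $G_j$ fixes the points $w_j,\dots,w_{j+d}$, for $i-d+1\le j\le i$ we get
$$
\hat w_i=\Phi'_jw_i=\Phi_jw_i\subset\Phi_jP_j\,.
$$
Thus $\hat w$ is obtained from $\hat v$ by the same intersections that produce $w$ from $v$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AI} Q.~Aboud, A.~Izosimov, {\it The limit point of the pentagram map and infinitesimal monodromy},
Int. Math. Res. Not. (2022); arXiv:2006.07413.

\bibitem{AFIT} M.~Arnold, D.~Fuchs, I.~Izmestiev, S.~Tabachnikov, {\it Cross-ratio dynamics on ideal polygons},
Int. Math. Res. Not. (2022).

\bibitem{GSTV} M.~Gekhtman, M.~Shapiro, S.~Tabachnikov, A.~Vainshtein, {\it Integrable cluster dynamics of directed
networks and pentagram maps}, Adv. Math. 300 (2016); arXiv:1406.1883.

\bibitem{Glick} M.~Glick, {\it The limit point of the pentagram map}, Int. Math. Res. Not. (2020); arXiv:1707.02320.

\bibitem{Izo} A.~Izosimov, {\it Pentagram maps and refactorization in Poisson--Lie groups},
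Adv. Math. 404 (2022); arXiv:1803.00726.

\bibitem{IK} A.~Izosimov, B.~Khesin, {\it Long-diagonal pentagram maps}, Bull. Lond. Math. Soc. 55 (2023);
arXiv:2203.07578.

\bibitem{KS13} B.~Khesin, F.~Soloviev, {\it Integrability of higher pentagram maps}, Math. Ann. 357 (2013);
arXiv:1204.0756.

\bibitem{KS} B.~Khesin, F.~Soloviev, {\it The geometry of dented pentagram maps}, J. Eur. Math. Soc. 18 (2016);
arXiv:1308.5363. Statement numbers refer to the arXiv version.

\bibitem{Beffa} G.~Mar\'\i\ Beffa, {\it On integrable generalizations of the pentagram map},
Int. Math. Res. Not. (2015); arXiv:1303.4295.

\bibitem{OST} V.~Ovsienko, R.~Schwartz, S.~Tabachnikov, {\it The pentagram map: a discrete integrable system},
Comm. Math. Phys. 299 (2010); arXiv:0810.5605.

\bibitem{Schwartz} R.~Schwartz, {\it The pentagram map}, Experiment. Math. 1 (1992).

\bibitem{Sol} F.~Soloviev, {\it Integrability of the pentagram map}, Duke Math. J. 162 (2013); arXiv:1106.3950.

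\bibitem{SV} Yu.~Suris, A.~Veselov, {\it Lax matrices for Yang--Baxter maps},
J. Nonlinear Math. Phys. 10, suppl. 2 (2003).

\bibitem{Wang} B.~Wang, {\it Integrable pentagram-type maps on polyhedra via partial difference operators},
arXiv:2606.26526.

\end{thebibliography}

\end{document}
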